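\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CF}{\mathcal{F}}

\begin{document}
\title[Pro-$p$ analogues of limit groups with few generators]{On pro-$p$ analogues of limit groups \\ with a given number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the class $\CL$ of finitely generated subgroups of iterated extensions of centralizers of free pro-$p$ groups. We classify the $3$-generated groups in $\CL$ and the groups in $\CL$ of Euler characteristic $-1$. For $d\geq 3$ we show that every $d$-generated group in $\CL$ embeds in an iterated extension of centralizers with at most $2d-3$ generators. Furthermore a group in $\CL$ of cohomological dimension $m\geq1$ is virtually free-by-$\BZ_p^{m-1}$.
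\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Kharlampovich and Myasnikov \cite{KM}, abstract limit groups are the finitely generated subgroups of iterated extensions of centralizers of free groups. Kochloukova and Zalesskii \cite{KZ} turned this description into a definition for pro-$p$ groups. Let $\CG_0$ be the class of non-trivial free pro-$p$ groups of finite rank. Let $\CG_n$ consist of the amalgamated free pro-$p$ products
$$G_n=G_{n-1}\amalg_{C_n}A_n,$$
where $G_{n-1}\in\CG_{n-1}$, the subgroup $C_n$ is procyclic and self-centralized in $G_{n-1}$, and $A_n$ is free abelian of finite rank with $C_n$ as a direct factor. A finitely generated pro-$p$ group belongs to $\CL$ if it embeds in some $G_n$. The least such $n$ is its \emph{weight}.

The main theorem of \cite{KZ} says that a non-abelian group $G\in\CL$ is free-by-(torsion-free poly-procyclic), has finite cohomological dimension, is of type $FP_\infty$ with $\chi(G)\leq0$, has no non-trivial finitely generated normal subgroup of infinite index, and is free if it is $2$-generated. Snopce and Zalesskii \cite{SZ} decomposed $G$ as a finite graph of groups and deduced that $\chi(G)<0$. The assertion on normal subgroups was strengthened in \cite{KZ3}. For three generators, Souza and Zalesskii \cite{SoZ} recently showed that the Demushkin pro-$2$ group $\langle a,b,c\mid a^2b^2c^2\rangle$ is not in $\CL$.

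Our aim is to sharpen the assertions on free normal subgroups, on the Euler characteristic and on $2$-generated groups. We write $d(G)$ for the minimal number of generators of $G$, $b(G)$ for the torsion-free rank of its abelianization, and $F_2$ for the free pro-$p$ group of rank $2$.

\medskip
{\bf Theorem.} {\it Let $G$ be a non-abelian pro-$p$ group from the class $\CL$ and let $d=d(G)$. Then
\begin{enumerate}
\item $G$ has an open normal subgroup that is free-by-$\BZ_p^{cd(G)-1}$;
\item $\chi(G)=-1$ if and only if $G$ is isomorphic to some $G_n\in\CG_n$ with $G_0=F_2$;
\item if $d=3$, then $G$ is free pro-$p$ or $G\simeq F_2\amalg_C(C\times\BZ_p)$ for a self-centralized procyclic subgroup $C$ of $F_2$;
\item $G$ embeds in some $G_n\in\CG_n$ with $G_0=F_2$ and
$$d(G_n)\leq b(G)-\chi(G)-1.$$
If $d\geq3$, one can take $d(G_n)\leq 2d-3$, and $G$ has weight at most $2d-5$.
\end{enumerate}}

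\medskip
Part (1) is best possible. The rank of the abelian quotient cannot be lowered, and without passing to an open subgroup one cannot even bound the derived length of the quotient. By (3), every $3$-generated group in $\CL$ has torsion-free abelianization, and is free unless it contains $\BZ_p^2$. Part (4) extends the result on $2$-generated groups to any number of generators. Its first bound is attained by $\BZ_p^{d-1}\amalg\BZ_p$. Thus $2d-3$ is optimal for $d=3$ and within a factor of two in general, but we have not determined the optimal value for $d\geq4$.

For abstract limit groups the analogue of (3) is due to Fine, Gaglione, Myasnikov, Rosenberger and Spellman \cite{FGMRS}. Hagen and Wise \cite{HW} proved that hyperbolic limit groups are virtually free-by-cyclic, which is the model for (1). The closest relative of (4) that we know is Louder's bound on the length of strict resolutions \cite{Louder}.

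Part (1) is Theorem \ref{fibre}. Parts (2), (3) and (4) are Theorem \ref{minusone}, Corollary \ref{three} and Theorem \ref{embedding}. These three rest on Theorem \ref{drop}: if the retraction of an extension of a centralizer is not injective on a finitely generated subgroup, then it lowers the invariant $b-\chi$ of that subgroup.

Cancellation arguments are not available for pro-$p$ groups, so we work with modules over completed group algebras. The main input is Proposition \ref{simple}, which amounts to the irreducibility of $c-1$ in $\BF_p[[F]]$ when $F$ is free pro-$p$ and $c$ is not a $p$-th power; for abstract free groups compare \cite[Section 3]{EPS}. We transfer it to $\CL$ by Proposition \ref{separate}, a version for completed group algebras of Baumslag's big powers argument \cite{B}. The nearest earlier pro-$p$ result of that kind is \cite[Thm.~4.1]{KZ2}, on the extension of the centralizer of certain special elements. Measuring a kernel by its dimension over a division ring is an idea we take from Jaikin-Zapirain \cite{JZ}. The twisting in Section \ref{decompositions} is modelled on the abstract theory, see \cite{CG}. The last section lists some open questions.

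\section{Preliminaries on extensions of centralizers}

Subgroups are closed, group homomorphisms are continuous, and $\langle\,\cdot\,\rangle$ denotes topological generation. We put $x^g=g^{-1}xg$, write $c^G$ for the conjugacy class of $c$, and let groups act on the right. For a profinite space $X$ we view $\BF_p[[X]]$ as the space of $\BF_p$-valued measures on $X$, and write $I(X)$ for the measures of total mass zero. For a group $G$, $I(G)$ is the augmentation ideal. Results of \cite{KZ} are numbered as in the arXiv version.

\begin{theorem}\label{known}
Let $1\neq G\in\CL$.

a) $G$ is torsion-free, of type $FP_\infty$ and of finite cohomological dimension \cite[Lemma~3.1, Cor.~4.4]{KZ}.

b) For $1\neq g\in G$ the centralizer $C_G(g)$ is free abelian of finite rank and equals the normalizer of $\langle g\rangle$. For $n\geq1$, the centralizer in $G_n$ of a non-trivial element of $C_n$ is $A_n$, and a non-procyclic abelian subgroup of $G_n$ is conjugate into $G_{n-1}$ or $A_n$ \cite[Thm.~5.1, (5.1), Cor.~5.5]{KZ}.

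c) $\chi(G)\leq0$, with equality if and only if $G$ is abelian \cite[Thm.~C]{SZ}.
\end{theorem}

The next result is \cite[Thm.~A]{SZ} for the acylindrical action of $G_n$ on its standard pro-$p$ tree; see \cite[Thm.~B]{SZ}.

\begin{theorem}\label{graph}
Let $H$ be a finitely generated subgroup of $G_n$, $n\geq1$. Then $H$ is the fundamental pro-$p$ group of a finite graph of finitely generated subgroups of $H$. Each non-trivial vertex group has the form $H\cap G_{n-1}^g$ or $H\cap A_n^g$, and each non-trivial edge group has the form $H\cap C_n^g$, with $g\in G_n$. Every subgroup $H\cap G_{n-1}^g$ or $H\cap A_n^g$ is conjugate in $H$ into a vertex group.
\end{theorem}

Let $F(X)$ be the free pro-$p$ group on a profinite space $X$, with generators $t_x$, $x\in X$. The Magnus--Lazard isomorphism \cite{Lazard}, extended to profinite $X$ by taking inverse limits, is
\begin{equation}\label{magnus}
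\prod_{j\geq0}\BF_p[[X^j]]\simeq\BF_p[[F(X)]],\qquad (x_1,\ldots,x_j)\mapsto(t_{x_1}-1)\cdots(t_{x_j}-1).
\end{equation}
It is natural in $X$.

\begin{lemma}\label{invariant}
Let $\BZ_p$ act on a profinite space $X$ and fix $\mu\in\BF_p[[X]]$. If all points of a clopen set $O$ have trivial stabilizer, then $\mu(O)=0$.
\end{lemma}
\begin{proof}
The set $O$ is invariant under an open subgroup $P$. The finite group $P/P^p$ acts freely on $O/P^p$, so it has a clopen fundamental domain. Hence $O$ is a disjoint union of $p$ translates of one clopen set.
\end{proof}

It is convenient to extend centralizers one generator at a time. For $Y\in\CL$ and $1\neq c\in Y$ put $A=C_Y(c)$ and
$$Y[c]=Y\amalg_A(A\times\langle t\rangle)=F(c^Y)\rtimes Y,\qquad t=t_c,\quad t_x^y=t_{x^y}.$$
The two descriptions agree because they have the same universal property. We write $\rho:Y[c]\to Y$ for the retraction that kills $t$. Its kernel $F(c^Y)$ is free pro-$p$. The following facts will be used without comment.
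\begin{itemize}
\item If $c\in H\leq Y$, then $H[c]$ embeds in $Y[c]$, since $c^H$ is a closed subset of $c^Y$.
\item The abelianization of $Y[c]$ is $Y^{ab}\times\BZ_p$, and $\chi(Y[c])=\chi(Y)$ by the Mayer--Vietoris sequence.
\item $(Y\amalg Y')[c]=Y[c]\amalg Y'$, since the centralizer of $c$ in $Y\amalg Y'$ lies in $Y$ \cite[Thm.~9.1.12]{RZ}.
\end{itemize}

\begin{lemma}\label{towers}
a) Every $G_n\in\CG_n$ has the form $G_0[c_1]\cdots[c_m]$, with $m=d(G_n)-d(G_0)$.

b) If $Y\in\CG_n$ and $1\neq c\in Y$, then $Y[c]$ belongs to $\CG_n$ or $\CG_{n+1}$, with the same $G_0$ and with all the amalgamated subgroups $C_j$ contained in $Y$.
\end{lemma}
\begin{proof}
a) By Theorem \ref{known}b), $G_{n-1}\amalg_{C_n}(C_n\times\BZ_p^k)$ is obtained from $G_{n-1}$ by extending $k$ times the centralizer of a generator of $C_n$.

b) This is clear if $A=C_Y(c)$ is procyclic. Otherwise, by Theorem \ref{known}b), we may conjugate $c$ so that $A=A_i$ for some $i$. For $j\geq i$ put
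$$G_j^+=G_j\amalg_A(A\times\langle t\rangle)=F(A\backslash G_j)\rtimes G_j.$$
Then $G_i^+=G_{i-1}\amalg_{C_i}(A\times\langle t\rangle)$ and $G_{j+1}^+=G_j^+\amalg_{C_{j+1}}A_{j+1}$. It remains to see that $C_{j+1}$ is self-centralized in $G_j^+$. Its non-trivial elements have procyclic centralizers in $G_j$, so it acts freely on $A\backslash G_j$ and on all positive powers of this space. By Lemma \ref{invariant} and (\ref{magnus}) it centralizes no non-trivial element of $F(A\backslash G_j)$, as required.
\end{proof}

\section{Conjugacy classes in free pro-$p$ groups}

In this section $F$ is a free pro-$p$ group of finite rank and $R=\BF_p[[F]]$. The ring $R$ is a local domain. Its finitely generated right ideals are free, because $cd(F)\leq1$. Hence $R$ is coherent, and being a semifir it embeds in a division ring \cite[Section 7.5]{Cohn}. We also use the pro-$p$ version of M.~Hall's theorem \cite{Lub}: a finitely generated subgroup of $F$ is a free factor of an open subgroup.

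\begin{lemma}\label{independent}
Let $C=\langle c\rangle$ be self-centralized in $F$. The following holds for all sufficiently small open normal subgroups $V$ of $F$. Put $q=[C:C\cap V]$, and for $x\in c^F$ let $\xi_x$ be the image of $x^q$ in $V/\Phi(V)$. Then $\xi_x\neq0$, and $\xi_x,\xi_y$ are linearly independent unless $x$ and $y$ are conjugate under $V$.
\end{lemma}
\begin{proof}
We may take $x=c$. Let $W\geq V$ be an open subgroup with a basis containing $c$. Let $\delta:W\to\BF_p[W/V]$ be the derivation, $\delta(uv)=\delta(u)v+\delta(v)$, that is $1$ on $c$ and $0$ on the rest of the basis. On $V$ it is a homomorphism, so it factors through $V/\Phi(V)$, and $\delta(v^w)=\delta(v)w$ for $v\in V$, $w\in W$. Moreover $\delta(c^q)$ is the sum of the elements of $CV/V$. It follows that

(i) $\xi_c\neq0$, and for $w\in W$ the vector $\xi_{c^w}$ is proportional to $\xi_c$ only if $w\in CV$;

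(ii) if $c^g$ is another member of the basis, then $\delta$ vanishes on $\xi_{c^{gw}}$ for all $w\in W$, so $\xi_{c^{gw}}$ and $\xi_c$ are independent.

Fix one open subgroup $W_0$ with a basis containing $c$. For $g\notin W_0$ the elements $c$ and $c^g$ do not commute, since $C$ is its own normalizer. So they belong to a basis of an open subgroup $W_g$. Finitely many cosets $gW_g$ cover $F\setminus W_0$. Any $V$ contained in $W_0$ and in these finitely many $W_g$ has the required property.
\end{proof}

\begin{prop}\label{simple}
Let $1\neq c\in F$, and let $F$ act on $X=c^F$ by conjugation. If $M$ is a non-zero finitely generated $R$-submodule of $I(X)$, then $M\otimes_RD\neq0$ for every division ring $D$ containing $R$.
\end{prop}
\begin{proof}
Since $X\simeq C_F(c)\backslash F$, we may assume that $c$ generates its centralizer. A finitely presented $R$-module $L$ has a resolution $0\to R^l\to R^k\to L\to0$, and
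$$\chi_F(L):=k-l=\dim H_0(F,L)-\dim H_1(F,L).$$
This number is additive on short exact sequences, and $\chi_V(L)=[F:V]\chi_F(L)$ for an open subgroup $V$. By coherence $M$ is finitely presented. As $\dim_DM\otimes_RD\geq\chi_F(M)$, it suffices to show that $\chi_V(M)>0$ for some $V$.

Take $V$ and $q$ as in Lemma \ref{independent} and put $S=\BF_p[[V]]$. Let $X_1,\ldots,X_m$ be the $V$-orbits on $X$. Choose $x_i\in X_i$ and put $\gamma_i=x_i^q$. Then $\BF_p[[X_i]]\simeq S/(\gamma_i-1)S$, and $\gamma_i-1\notin I(V)^2$ because $\gamma_i\notin\Phi(V)$.

A non-zero finitely generated submodule $L$ of $\BF_p[[X_i]]$ has the form $J/(\gamma_i-1)S$ with $J$ free of some rank $k\geq1$, so $\chi_V(L)=k-1\geq0$. If $k=1$, then $J=aS$ and $\gamma_i-1=aa'$ with $a'$ not a unit. Then $a$ is a unit and $L=\BF_p[[X_i]]$.

Put $M_j=M\cap\bigoplus_{i\leq j}\BF_p[[X_i]]$. By coherence, $M_j/M_{j-1}$ is a finitely generated submodule of $\BF_p[[X_j]]$. Suppose that $\chi_V(M)\leq0$. Then every $M_j/M_{j-1}$ is $0$ or $\BF_p[[X_j]]$. For the least $j$ with $M_j\neq0$ we get $M_j\simeq\BF_p[[X_j]]$. So $M$ contains a non-zero measure $\mu$ fixed by $\gamma_j$.

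The group $\langle\gamma_j\rangle$ acts freely on $X\setminus\{x_j\}$. Indeed, if one of its non-trivial elements commutes with $x_j^g$, then $g$ normalizes $\langle x_j\rangle$, and so $x_j^g=x_j$. By Lemma \ref{invariant}, $\mu$ is a multiple of the point mass at $x_j$. This contradicts $\mu\in I(X)$.
\end{proof}

\section{Homomorphisms to free pro-$p$ groups}

\begin{prop}\label{separate}
Let $G\in\CL$ and let $\mu_1,\ldots,\mu_s$ be non-zero elements of $\BF_p[[G]]$. Then there is a homomorphism $\varphi$ from $G$ to a free pro-$p$ group of finite rank such that $\varphi(\mu_i)\neq0$ for all $i$.
\end{prop}
\begin{proof}
Say that $G$ has property (S) if, for every $k\geq1$, every non-zero measure on $G^k$ has non-zero image on $F^k$ under some homomorphism from $G$ to a free pro-$p$ group $F$ of finite rank. By taking product measures, one can then keep finitely many measures non-zero at once. So it suffices to prove (S). It holds for $G_0$ and passes to subgroups. By Lemma \ref{towers} we need only show that it passes from $Y$ to $Y[c]$.

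Let $X=c^Y$ and $0\neq\mu\in\BF_p[[Y[c]^k]]$. As a space, $Y[c]=F(X)\times Y$. So by (\ref{magnus}) there is a unique expansion
\begin{equation}\label{expansion}
\mu=\sum_{\mathbf j}\int\bigotimes_{i=1}^k(t_{x_{i,1}}-1)\cdots(t_{x_{i,j_i}}-1)\,y_i\ d\mu_{\mathbf j}.
\end{equation}
Here $\mathbf j=(j_1,\ldots,j_k)$ runs over the tuples of non-negative integers, $|\mathbf j|=\sum j_i$, and $\mu_{\mathbf j}$ is a measure on $X^{|\mathbf j|}\times Y^k\subseteq Y^{|\mathbf j|+k}$.

\medskip
I. Choose $\mathbf j$ with $\mu_{\mathbf j}\neq0$. Choose $\varphi:Y\to F$ that keeps $\mu_{\mathbf j}$ and $c-1$ non-zero. It extends to $Y[c]\to F[\varphi(c)]$ by $t_x\mapsto t_{\varphi(x)}$. The image of $\mu$ has $\mathbf j$-component $\varphi(\mu_{\mathbf j})\neq0$. Thus we may assume that $Y=F$ is free. Since $F[c]$ depends only on $C_F(c)$, we may also assume that $c$ generates its centralizer.

\medskip
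II. Now choose $\mu_{\mathbf j}\neq0$ with $|\mathbf j|$ minimal. Take $V$ and $q$ as in Lemma \ref{independent}, with $V$ so small that $\mu_{\mathbf j}$ has non-zero image on $(X/V)^{|\mathbf j|}\times(F/V)^k$. There are then cosets $Vh_1,\ldots,Vh_k$ such that the restriction of $\mu_{\mathbf j}$ to $\{y_i\in Vh_i\hbox{ for all }i\}$ has non-zero image $\nu$ on $(X/V)^{|\mathbf j|}$.

The vectors $\xi_x$ depend only on the class of $x$ in $X/V$. Call them $\xi_1,\ldots,\xi_m$ and let $r\geq m$ be a power of $p$. Then $\xi_1^{\otimes r},\ldots,\xi_m^{\otimes r}$ are linearly independent. Indeed, for $a\neq a'$ there is a linear form that vanishes on $\xi_{a'}$ but not on $\xi_a$, and a tensor product of $r$ suitable forms separates $\xi_a^{\otimes r}$ from the others.

Define $\psi:F[c]\to F$ to be the identity on $F$ and to send $t_x$ to $x^{qr}$. Then $\psi(F(X))\leq V$, and $\psi(t_x)-1=(x^q-1)^r$ lies in $I(V)^r$ with leading term $\xi_x^{\otimes r}$. Restrict $\psi(\mu)$ to $Vh_1\times\cdots\times Vh_k$ and translate it on the right to a measure $\mu'$ on $V^k$. Thus $\mu'$ is obtained from (\ref{expansion}) by replacing $t_x$ with $x^{qr}$ and $y_i$ with $y_ih_i^{-1}$, and integrating only over $y_i\in Vh_i$.

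The graded algebra of $\BF_p[[V^k]]$ for the powers of $I(V^k)$ is the $k$-th tensor power of the tensor algebra on $V/\Phi(V)$. The summand of $\mu'$ indexed by a tuple $\mathbf l$ lies in $I(V^k)^{r|\mathbf l|}$, and its class in degree $r|\mathbf l|$ has multidegree $r\mathbf l$. So $\mu'\in I(V^k)^{r|\mathbf j|}$, and the component of multidegree $r\mathbf j$ of its class is
$$\sum_{a_1,\ldots,a_{|\mathbf j|}}\nu(a_1,\ldots,a_{|\mathbf j|})\ \xi_{a_1}^{\otimes r}\otimes\cdots\otimes\xi_{a_{|\mathbf j|}}^{\otimes r}\neq0.$$
Hence $\psi(\mu)\neq0$.
\end{proof}

By including elements $g-1$ among the $\mu_i$, we can also make $\varphi$ non-trivial on finitely many given elements $g\neq1$.

\section{Virtually free-by-abelian pro-$p$ groups}

For $H\in\CL$ and a ring homomorphism from $\BF_p[[H]]$ to a division ring $D$, put $H_j(H,D)=\mathrm{Tor}_j^{\BF_p[[H]]}(\BF_p,D)$. This is the ordinary Tor functor, and no continuity is assumed. We call a finite family $\CF$ of non-trivial abelian subgroups of $H$ \emph{controlling} if the following two conditions hold.
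\begin{itemize}
\item[(C1)] A subgroup $N\leq H$ is free pro-$p$ provided that, for all $E\in\CF$ and $h\in H$, the group $N\cap E^h$ is procyclic, and is trivial when $E$ is procyclic.
\item[(C2)] $H_j(H,D)=0$ for $j\geq2$ whenever no member of $\CF$ is mapped to $1\in D$.
\end{itemize}

\begin{lemma}\label{control}
Every finitely generated subgroup $H$ of $G_n$ has a controlling family each member of which is either non-procyclic or conjugate in $G_n$ into some $C_j$.
\end{lemma}
\begin{proof}
For free $H$ take the empty family. For non-procyclic abelian $H$ take $\{H\}$. Here (C2) holds because some central element $h-1$ acts as zero on $\BF_p$ and invertibly on $D$, so that all $H_j(H,D)$ vanish.

In general we induct on $n$ and use Theorem \ref{graph}. Let $\CF$ consist of the non-trivial edge groups $H_e$ together with controlling families of the vertex groups $H_v$.

A subgroup $N$ as in (C1) acts with trivial edge stabilizers on the standard pro-$p$ tree of the graph of groups, which is second countable. By \cite[Thm.~5.6]{Mel} it is a free pro-$p$ product of vertex stabilizers and a free pro-$p$ group. The vertex stabilizers are free by induction, so $N$ is free.

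For (C2), use the exact sequence given by the same tree,
$$0\to\bigoplus_e\BF_p[[H_e\backslash H]]\to\bigoplus_v\BF_p[[H_v\backslash H]]\to\BF_p\to0.$$
Completed induction takes a resolution of $\BF_p$ by finitely generated free $\BF_p[[H_v]]$-modules to a free resolution of $\BF_p[[H_v\backslash H]]$, and similarly for $H_e$. So there are exact sequences
$$\bigoplus_vH_j(H_v,D)\to H_j(H,D)\to\bigoplus_eH_{j-1}(H_e,D).$$
For $j\geq2$ the left term vanishes by induction. The right term vanishes because each $H_e$ is trivial or is an abelian group with non-trivial image in $D$.
\end{proof}

\begin{theorem}\label{fibre}
Let $1\neq G\in\CL$ and $m=cd(G)$. Then $G$ has an open normal subgroup $U$ with a free pro-$p$ normal subgroup $N$ such that $U/N\simeq\BZ_p^{m-1}$.
\end{theorem}
\begin{proof}
We may assume $m\geq2$. Let $1\neq g\in G$. By Proposition \ref{separate} and M.~Hall's theorem, some open subgroup containing $g$ has a homomorphism to $\BZ_p$ that is non-trivial on $g$. So $\langle g\rangle\cap U$ embeds in $U^{ab}$ for all sufficiently small open $U$.

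Let $E$ be an abelian subgroup of $G$. The kernel of $E\cap U\to U^{ab}$ decreases with $U$. If it is non-trivial, the previous paragraph lets us lower its rank by shrinking $U$. So it is trivial for small $U$.

Fix a controlling family $\CF$ and an open normal subgroup $U$ such that $E\cap U$ embeds in $U^{ab}$ for all $E\in\CF$. The same then holds for the conjugates of $E$. The groups $E^g\cap U$ span finitely many subspaces of $U^{ab}\otimes\BQ_p$, each of dimension at most $m$. Choose a linear map $U^{ab}\otimes\BQ_p\to\BQ_p^{m-1}$ that has maximal rank on each of them; these are finitely many non-empty Zariski open conditions. The kernel $N$ of $U\to\BQ_p^{m-1}$ is free by (C1), and $U/N\simeq\BZ_p^k$ with $k\leq m-1$. Since $m=cd(U)\leq1+k$, we have $k=m-1$.
\end{proof}

The last inequality shows that $m-1$ cannot be lowered.

\medskip
{\bf Example.} The open subgroup cannot be dispensed with. Choose non-commuting elements $x,y$ in the $l$-th derived subgroup of $F_2$, and put $G=F_2[c]$ with $c=[x,y]$. The group $S=\langle x,y,x^t,y^t\rangle$ lies in the $l$-th derived subgroup of $G$. The retraction $\rho$ maps $S$ onto $\langle x,y\rangle\simeq F_2$, and it is not injective on $S$ since $x^t\neq x$. So $d(S)\geq3$.

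As $[x^t,y^t]=[x,y]$, the group $S$ is a quotient of the pro-$p$ surface group of genus $2$. A free quotient of that group has rank at most $2$, since its first cohomology is isotropic for the cup product. Hence $S$ is not free. Thus the $3$-generated group $G$ is not free-by-(soluble of derived length at most $l$).

\section{Euler characteristic}

Let $H\in\CL$, and suppose that no member of a controlling family is mapped to $1\in D$. The module $I(H)$ has a finite resolution by finitely generated free modules, and the alternating sum of their ranks is $1-\chi(H)$. By (C2) the higher Tor groups of $I(H)$ with $D$ vanish. Therefore
\begin{equation}\label{dimension}
\dim_DI(H)\otimes_{\BF_p[[H]]}D=1-\chi(H).
\end{equation}

\begin{lemma}\label{notfree}
If $H\in\CL$ is not free pro-$p$, then $-\chi(H)\leq d(H)-2$.
\end{lemma}
\begin{proof}
The module $I(H)$ has $d(H)$ generators and is not free. So the generators satisfy a relation with some coefficient $\mu\neq0$. Choose $\varphi:H\to F$ with $\varphi(\mu)\neq0$ that is non-trivial on each member of a controlling family. Embed $\BF_p[[F]]$ in a division ring $D$. The left side of (\ref{dimension}) is then at most $d(H)-1$.
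\end{proof}

Put $\kappa(H)=b(H)-\chi(H)$. This is a positive integer for $1\neq H\in\CL$, since $b(H)\geq1$ by Proposition \ref{separate}.

\begin{theorem}\label{drop}
Let $Y\in\CG_n$ and $1\neq c\in Y$. Let $H$ be a finitely generated subgroup of $Y[c]$ such that $N=H\cap\ker\rho\neq1$, and put $\bar H=\rho(H)$. Then $\chi(H)\leq\chi(\bar H)$ and $b(H)\geq b(\bar H)$. Furthermore

a) if $N$ meets some conjugate of $\langle t\rangle$ non-trivially, then $b(H)>b(\bar H)$;

b) otherwise $\chi(H)<\chi(\bar H)$.

\noindent In particular $\kappa(H)>\kappa(\bar H)$.
\end{theorem}
\begin{proof}
Clearly $b(H)\geq b(\bar H)$. In case a) the homomorphism $Y[c]\to\BZ_p$ that kills $Y$ and sends $t$ to $1$ is non-trivial on $N$, so $b(H)>b(\bar H)$. It remains to prove the statements about $\chi$. Put $\Lambda=\BF_p[[\bar H]]$ and $Z=H_1(N,\BF_p)$.

\medskip
I. By Lemmas \ref{towers}b) and \ref{control}, $H$ has a controlling family whose members are non-procyclic or conjugate into $Y$. Since $\ker\rho$ is free and meets $Y$ trivially, $\rho$ is non-trivial on each member. Choose a finite set $\Sigma\subseteq\bar H\setminus\{1\}$ that meets the image of each member, and also meets each member of a controlling family of $\bar H$.

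Let $\varphi:Y\to F$ be any homomorphism to a free pro-$p$ group of finite rank with $1\notin\varphi(\Sigma)$. Such maps exist by Proposition \ref{separate}. Embed $R=\BF_p[[F]]$ in a division ring $D$. Then (\ref{dimension}) holds for $\bar H$ via $\varphi$ and for $H$ via $\varphi\rho$.

The $N$-homology of $0\to I(H)\to\BF_p[[H]]\to\BF_p\to0$ gives an exact sequence of $\Lambda$-modules
$$0\to Z\to I(H)\otimes_{\BF_p[[H]]}\Lambda\to I(\bar H)\to0.$$
The ordinary tensor product may be used because $I(H)$ is finitely presented. So is $I(\bar H)$, and hence $Z$ is finitely generated. Since $\mathrm{Tor}_1^\Lambda(I(\bar H),D)=H_2(\bar H,D)=0$, we obtain
\begin{equation}\label{difference}
\dim_DZ\otimes_\Lambda D=\chi(\bar H)-\chi(H).
\end{equation}
In particular $\chi(H)\leq\chi(\bar H)$.

\medskip
II. Assume that we are in case b), and put $X=c^Y$. We claim that there is a non-zero continuous $\Lambda$-homomorphism $\theta:Z\to I(X)$.

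Write $G=Y[c]$ and $A=C_Y(c)$. The standard pro-$p$ tree of $G=Y\amalg_A(A\times\langle t\rangle)$, see \cite{RZ2}, has edge space $\mathcal E=A\backslash G$ and vertex space $\mathcal V=\mathcal V_1\sqcup\mathcal V_2$, where $\mathcal V_1=Y\backslash G$ and $\mathcal V_2=(A\times\langle t\rangle)\backslash G$. By assumption $N$ acts freely on $\mathcal V$. So the $N$-homology of $0\to\BF_p[[\mathcal E]]\to\BF_p[[\mathcal V]]\to\BF_p\to0$ identifies $Z$ with the kernel of $\BF_p[[\mathcal E/N]]\to\BF_p[[\mathcal V/N]]$.

The map $Ag\mapsto(Yg,c^{\rho(g)})$ is a $G$-equivariant homeomorphism $\mathcal E\to\mathcal V_1\times X$, where $G$ acts on $X$ through $\rho$. Thus $\mathcal E/N=(\mathcal V_1/N)\times X$. The elements of $Z$ have zero image in $\BF_p[[\mathcal V_1/N]]$, so
$$Z\subseteq\BF_p[[\mathcal V_1/N]]\,\widehat\otimes_{\BF_p}\,I(X),$$
with $\bar H$ acting diagonally.

As $N\neq1$, we have $Z\neq0$. So $Z$ has non-zero image in $L\otimes I(X)$ for some finite quotient module $L$ of $\BF_p[[\mathcal V_1/N]]$. Take a composition series $0=L_0\subset L_1\subset\cdots\subset L_k=L$; its factors are trivial modules. Let $i$ be least such that the image of $Z$ lies in $L_i\otimes I(X)$. The projection to $(L_i/L_{i-1})\otimes I(X)\simeq I(X)$ gives $\theta$.

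\medskip
III. Take $0\neq\mu\in\theta(Z)$ and regard it as an element of $\BF_p[[Y]]$. By Proposition \ref{separate} we can choose $\varphi$ in Step I so that also $\varphi(\mu)\neq0$ and $\varphi(c)\neq1$. Then $\varphi\theta$ induces a homomorphism of $R$-modules
$$Z\otimes_\Lambda R\to I(\varphi(c)^F)$$
whose image $M$ is non-zero and finitely generated. By Proposition \ref{simple}, $M\otimes_RD\neq0$. Hence $Z\otimes_\Lambda D\neq0$, and (\ref{difference}) gives $\chi(H)<\chi(\bar H)$.
\end{proof}

\section{Decompositions of the pro-$p$ groups in the class $\CL$}\label{decompositions}

\begin{prop}\label{cases}
Let $H\in\CL$ be non-abelian. Then one of the following holds:

a) $H=H_1\amalg H_2$ with $H_1,H_2\in\CL$ non-trivial;

b) $H\simeq H_1[c]$ with $H_1\in\CL$ non-abelian;

c) $\chi(H)\leq-2$, and $H$ embeds in $H_1[c]$ for some non-abelian $H_1\in\CL$ with $\kappa(H_1)<\kappa(H)$.
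\end{prop}
\begin{proof}
Suppose that a) fails. Embed $H$ in some $G_n$ with $d(G_n)$ minimal. Since $H$ is not free, we may assume that $n\geq1$ and $A_n\neq C_n$. Decompose $H$ over a finite graph $\Gamma$ as in Theorem \ref{graph}.

Successively collapse edges with distinct ends whose group equals the group of one of the ends. This preserves the conclusions of Theorem \ref{graph}. A remaining edge with trivial group would give a non-trivial free decomposition of $H$. So all edge groups $H_e$ are isomorphic to $\BZ_p$. Then $\sum_v\chi(H_v)=\chi(H)<0$, and some vertex group is non-abelian.

\medskip
{\bf Case 1.} Some vertex group $H_v=H\cap A_n^g$ is not contained in $C_n^g$.

The homomorphism $G_n\to A_n/C_n$ that kills $G_{n-1}$ kills all edge groups, and its kernel on $A_n^g$ is $C_n^g$. So the edge groups incident to $v$ lie in $B=H_v\cap C_n^g$. There is at least one such edge, as $H$ is not abelian, so $B\neq1$. The group $H_v/B$ is non-trivial and torsion-free. Hence $H_v=A'\times\langle t\rangle$ with $B\leq A'$ and $t\neq1$.

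Let $H_1$ be the fundamental group of the graph of groups obtained by replacing $H_v$ with $A'$. Comparing presentations, we see that $H_1$ is a retract of $H$ and that $H=H_1\amalg_{A'}(A'\times\langle t\rangle)$. For $1\neq c\in B$ we have $C_H(c)=H_v$ by Theorem \ref{known}b), and so $C_{H_1}(c)=A'$. Thus $H=H_1[c]$. Since $\chi(H_1)=\chi(H)<0$, b) holds.

\medskip
{\bf Case 2.} Every vertex group lies in a conjugate of $G_{n-1}$.

Write $A_n=A'\times\langle t\rangle$ with $C_n\leq A'$ and $t\neq1$, and put $Y=G_{n-1}\amalg_{C_n}A'$. Then $G_n=Y[c_0]$ for a generator $c_0$ of $C_n$. By the minimality of $d(G_n)$, the retraction $\rho:G_n\to Y$ is not injective on $H$. On each vertex group $\rho$ agrees with conjugation by an element of $G_n$. In particular $\rho(H)$ is non-abelian.

Each group $H\cap\langle t\rangle^g$ is conjugate into a vertex group and is killed by $\rho$, so it is trivial. Theorem \ref{drop}b) gives $\chi(H)<\chi(\rho(H))\leq-1$.

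It remains to construct the embedding in c). For an edge $e$ denote by $\partial_i:H_e\to H_{d_i(e)}$, $i=0,1$, the edge maps. A \emph{system} in a pro-$p$ group $P$ consists of homomorphisms $f_v:H_v\to P$ and elements $y_e\in P$ such that
$$f_{d_0(e)}(\partial_0a)^{y_e}=f_{d_1(e)}(\partial_1a)\qquad\hbox{for all }a\in H_e.$$
Given elements $g_v\in P$, we obtain an \emph{equivalent} system by conjugating $f_v$ by $g_v$ and replacing $y_e$ with $g_{d_0(e)}^{-1}y_eg_{d_1(e)}$. Fix a maximal subtree of $\Gamma$ and call a system \emph{normalized} if $y_e=1$ on it. Normalized systems are the same as homomorphisms $H\to P$. Every system is equivalent to a normalized one, unique up to simultaneous conjugation. So a system defines a homomorphism $H\to P$ up to conjugation, and this is compatible with homomorphisms $P\to P'$.

The restriction of $\rho$ and the inclusion $H\to G_n$ are conjugate on each vertex group. Hence they are defined by systems $(f_v,y_e)$ and $(f_v,y_e')$ in $G_n$ with the same injective maps $f_v$. Replace the elements $y_e$ by the $y_e'$, one edge at a time. At some step, say at the edge $e$, a system defining a non-injective homomorphism turns into one defining an injective homomorphism.

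Apply one equivalence to both of these systems so that the first becomes normalized. It is then a non-injective homomorphism $f:H\to G_n$, and all its data lie in $H_1=f(H)$. This group is non-abelian, because $f$ is injective on vertex groups. Let $c$ generate $f(\partial_0H_e)$. The second system arises from the first by multiplying the element attached to $e$ on the left by some $z\in C_{G_n}(c)$.

Multiply instead by the new generator $t_c$ of $H_1[c]$. This gives a system in $H_1[c]$, and hence a homomorphism $\Psi:H\to H_1[c]$. Since $C_{G_n}(c)$ is abelian, the inclusion $H_1\to G_n$ extends to $H_1[c]$ by $t_c\mapsto z$. The composite of $\Psi$ with this extension is defined by the second system, so $\Psi$ is injective. The composite of $\Psi$ with the retraction $H_1[c]\to H_1$ is conjugate in $H_1$ to $f$, so it is surjective and not injective. Theorem \ref{drop}, applied to $\Psi(H)\leq H_1[c]\leq G_n[c]$, gives $\kappa(H_1)<\kappa(H)$.
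\end{proof}

\section{$3$-generated and $d$-generated pro-$p$ groups in the class $\CL$}

By Lemma \ref{towers}, the groups $F_2[c_1]\cdots[c_m]$ are precisely the groups $G_n\in\CG_n$ with $G_0=F_2$ and $d(G_n)=m+2$. One can take $n\leq m$.

\begin{theorem}\label{minusone}
A group $H\in\CL$ has $\chi(H)=-1$ if and only if $H\simeq F_2[c_1]\cdots[c_m]$ for some $m\geq0$. In this case $m=d(H)-2$.
\end{theorem}
\begin{proof}
These groups have Euler characteristic $-1$. Conversely let $\chi(H)=-1$. We induct on $b(H)$ and apply Proposition \ref{cases}, in which case c) cannot occur. In case b) the induction hypothesis applies to $H_1$.

In case a) we have $\chi(H_1)+\chi(H_2)=\chi(H)+1=0$, so both factors are abelian. The group $\BZ_p^k\amalg\BZ_p^l$ is obtained from $F_2=\langle x\rangle\amalg\langle y\rangle$ by extending the centralizer of $x$ exactly $k-1$ times and that of $y$ exactly $l-1$ times.
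\end{proof}

\begin{cor}\label{three}
A group $H\in\CL$ with $d(H)\leq3$ is free pro-$p$, free abelian, or isomorphic to $F_2\amalg_C(C\times\BZ_p)$ for a self-centralized procyclic subgroup $C$ of $F_2$.
\end{cor}
\begin{proof}
Suppose that $H$ is neither free nor abelian. By Theorem \ref{known}c) and Lemma \ref{notfree}, $1\leq-\chi(H)\leq d(H)-2\leq1$. So $d(H)=3$ and $\chi(H)=-1$. By Theorem \ref{minusone}, $H\simeq F_2[c]$.
\end{proof}

\begin{theorem}\label{embedding}
Every non-abelian $H\in\CL$ embeds in a group $F_2[c_1]\cdots[c_m]$ with $m\leq b(H)-\chi(H)-3$. If $d(H)\geq3$, one can take $m\leq2d(H)-5$.
\end{theorem}
\begin{proof}
Let $\omega(H)$ be the least $m$ such that $H$ embeds in $F[c_1]\cdots[c_m]$ for some free pro-$p$ group $F$ of finite rank. Since $F$ embeds in $F_2$, we may always take $F=F_2$.

We have $\omega(H_1[c])\leq\omega(H_1)+1$. Embeddings $H_i\to Y_i$ induce an embedding $H_1\amalg H_2\to Y_1\amalg Y_2$ \cite[Section 9.1]{RZ}, so also $\omega(H_1\amalg H_2)\leq\omega(H_1)+\omega(H_2)$. For non-trivial abelian $H$ we have $\omega(H)\leq\kappa(H)-1$.

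We prove $\omega(H)\leq\kappa(H)-3$ for non-abelian $H$ by induction on $\kappa(H)$, using Proposition \ref{cases}. In case a), $\kappa(H)=\kappa(H_1)+\kappa(H_2)+1$. Whether or not $H_i$ is abelian, $\omega(H_i)\leq\kappa(H_i)-1$. Hence
$$\omega(H)\leq\kappa(H_1)+\kappa(H_2)-2=\kappa(H)-3.$$
In cases b) and c), $H_1$ is non-abelian and $\kappa(H_1)\leq\kappa(H)-1$. Hence
$$\omega(H)\leq\omega(H_1)+1\leq\kappa(H_1)-2\leq\kappa(H)-3.$$

Finally, $\omega(H)=0$ if $H$ is free. Otherwise $\kappa(H)\leq2d(H)-2$ by Lemma \ref{notfree}.
\end{proof}

{\bf Example.} The group $H=\BZ_p^{d-1}\amalg\BZ_p$ has $d(H)=b(H)=d$ and $\chi(H)=-1$. Suppose that it embeds in $G_n=G_0[c_1]\cdots[c_m]$. Then $d(G_0)\geq2$, since $H$ is not abelian. Each of the $m$ retractions has free kernel, so abelian subgroups of $G_n$ have rank at most $m+1$. Thus $m\geq d-2$ and $d(G_n)\geq d=b(H)-\chi(H)-1$.

\section{Open questions}

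1. For $d\geq3$ let $f(d)$ be the least integer such that every $d$-generated group in $\CL$ embeds in some $G_n$ with $d(G_n)\leq f(d)$. We have shown that $d\leq f(d)\leq2d-3$. What is $f(d)$? Is $f(4)$ equal to $4$ or to $5$?

2. Which groups in $\CL$ are $4$-generated? By Lemma \ref{notfree} and Theorem \ref{minusone}, only those of Euler characteristic $-2$ remain to be described.

\end{document}
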